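\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\oB}{\overline{B}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\mres}{\mathbin{\llcorner}}
\newcommand{\gexc}{\gamma_{\mathrm{exc}}}
\newcommand{\rexc}{\rho_{\mathrm{exc}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[One-dimensional approximation without blow-up]
{One-dimensional approximation of measures: existence and regularity without blow-up}
\author{Claude}
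\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chambolle, Duval and Machado on the
approximation of a probability measure, in Wasserstein distance, by the uniform
measure on a connected set of finite length. A single competitor gives a bound on
the mass that an optimal plan is free to reroute. Summed over the vertices of an
inscribed polygon, this bound shows that the mass in excess of the uniform density
does not move, which yields absolute continuity and the existence of optimal sets.
Applied in concentric balls, it yields Ahlfors regularity, with a constant depending
only on the dimension.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $p\ge1$ and let $\rho_0$ belong to $\cP_p(\RR^d)$, the set of Borel probability
measures with finite $p$-th moment. This paper concerns the problem
\begin{equation}\label{P}\tag{$P_\Lambda$}
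  \inf_{\Sigma\in\cA}\ W_p^p(\rho_0,\nu_\Sigma)+\Lambda\cH^1(\Sigma),
  \qquad \nu_\Sigma:=\frac{\cH^1\mres\Sigma}{\cH^1(\Sigma)},
\end{equation}
introduced by Chambolle, Duval and Machado~\cite{CDM}. Here $\Lambda>0$, $W_p$ is the
Wasserstein distance, and $\cA$ is the family of compact connected sets
$\Sigma\subset\RR^d$ whose length $\cH^1(\Sigma)$ is positive and finite.

Fitting a one-dimensional object to a measure is the purpose of principal
curves~\cite{HS} and of the average distance problem~\cite{BS,PS}; see
\cite{OKK,OBrien} for recent work on the latter. In those models each point is
assigned to a nearest point of the network, however much mass accumulates there.
In~\eqref{P}, as in the curve projection methods of~\cite{Lebrat}, the mass received
by the network is constrained as well.

That constraint is lost under weak limits, since several strands may collapse onto
one. For this reason~\cite{CDM} considers the relaxed problem
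\begin{equation}\label{Pbar}\tag{$\overline P_\Lambda$}
  \inf_{\nu\in\cP_p(\RR^d)}\ W_p^p(\rho_0,\nu)+\Lambda\cL(\nu),
\end{equation}
where the \emph{length functional} is
\[
  \cL(\nu):=\inf\{\alpha\ge0:\ \alpha\nu\ge\cH^1\mres\supp\nu\}
\]
if $\supp\nu$ is connected (with $\inf\emptyset=+\infty$), and $\cL(\nu):=+\infty$
otherwise. We give a new proof of the main result of that paper,
\cite[Thm.~1.1]{CDM}.

\begin{theorem}\label{thm:main}
Let $\rho_0\in\cP_p(\RR^d)$. Problem~\eqref{Pbar} has a solution for every
$\Lambda>0$. There is $\Lambda_\star\in[0,\infty)$, positive unless $\rho_0$ is a
Dirac mass, such that all solutions are Dirac masses when $\Lambda>\Lambda_\star$.
When $\Lambda<\Lambda_\star$, every solution $\nu$ has support $\Sigma\in\cA$ and
satisfies the following.
\begin{enumerate}
\item If $\rho_0\ll\cH^1$, then $\nu\ll\cH^1$. If $\rho_0$ has a bounded density with
  respect to $\cH^1$, the same is true of $\nu$.
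\item If $\rho_0$ vanishes on $1$-rectifiable sets, then $\nu=\nu_\Sigma$ and $\Sigma$
  solves~\eqref{P}.
\item If $\rho_0\in L^{\frac d{d-1}}(\RR^d)$, there are $C=C(d)$ and
  $r_0=r_0(d,p,\rho_0,\cL(\nu))>0$ such that
  \[
    r\le\cH^1(\Sigma\cap B_r(z))\le Cr
    \qquad\text{for all $z\in\Sigma$ and $0<r\le r_0$.}
  \]
\end{enumerate}
\end{theorem}

In~\cite{CDM} the constant $C$ also depends on $p$, and each item has its own
competitor. The longest argument is the one for~(2). One first shows that the excess
of $\nu$ over the uniform density is formed by projection and solves a family of
localized problems. These are then blown up at a point where $\Sigma$ has a tangent,
their $\Gamma$-limit is identified, and the limit problem is shown to have a better
competitor. Machado~\cite{Machado} has since developed this method to prove the
absence of loops. We know of no other proof of~(2).

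Our proof rests on one inequality, Lemma~\ref{lem:star}. Roughly, it says that if some
mass coming from far away is free to be rerouted, and could be sent to a point $z$ with
a detour of at most $s$, then there is at most $O(s)$ of it. An elementary covering
lemma, Lemma~\ref{lem:cover}, provides finitely many points $z_i\in\Sigma$ that serve
all of $\{\dist(\cdot,\Sigma)\ge\delta\}$ with detours $s_i$ whose \emph{sum} is
arbitrarily small. Hence no excess mass comes from outside $\Sigma$, and (1) and~(2)
follow together. The same inequality, applied to the mass received by a ball,
gives~(3). No projection property, blow-up or $\Gamma$-convergence is needed.

Several ingredients are borrowed. The excess measure comes from~\cite[Sec.~5]{CDM}.
So does the idea behind our competitor, which is to spend a fraction of the available
mass on a new curve and to project the rest onto it. Cutting $\Sigma$ along a
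well-chosen sphere and reconnecting it follows Paolini and Stepanov~\cite{PS} and
\cite[Sec.~7]{CDM}. The existence of relaxed solutions uses the density proof of
Go\l\k{a}b's theorem from~\cite{AT}. What is new is the covering lemma, and a
formulation of the comparison in terms of detours that serves for all three items.
No result of~\cite{CDM} is used in the proofs.

Section~\ref{sec:prelim} lists the classical facts we need. Section~\ref{sec:relaxed}
treats existence for~\eqref{Pbar} and the threshold $\Lambda_\star$. The main
inequality is proved in Section~\ref{sec:star}. We deduce items (1) and~(2) in
Section~\ref{sec:excess}, and item~(3) in Section~\ref{sec:ahlfors}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Measures and transport plans}
Measures are nonnegative and Borel, and $|\sigma|$ is the total mass of $\sigma$. The
balls $B_r(z)$ are open, and $B_r:=B_r(0)$. We write $\pi_0(x,y)=x$ and
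$\pi_1(x,y)=y$. For $\mu,\nu\in\cP_p(\RR^d)$, the quantity $W_p^p(\mu,\nu)$ is the
minimum of $\int|x-y|^p\dd\gamma$ over the plans $\gamma$ with
$(\pi_0)_\sharp\gamma=\mu$ and $(\pi_1)_\sharp\gamma=\nu$. Recall that $W_p$ is a
distance, and that it metrizes the weak convergence of probability measures on a
compact set~\cite[Chap.~5]{Santambrogio}.

\subsection{Continua of finite length}
A \emph{continuum} is a nonempty compact connected set. If $E$ is connected, $z\in E$
and $E\not\subset B_r(z)$, then the $1$-Lipschitz function $|\cdot-z|$ maps
$E\cap B_r(z)$ onto $[0,r)$. Therefore
\begin{equation}\label{eq:lower}
  \cH^1(E\cap B_r(z))\ge r .
\end{equation}
In particular $\diam E\le\cH^1(E)$. We also use four classical facts, in which
$\Sigma\subset\RR^d$ is a continuum of finite length.
\begin{itemize}
\item[(F1)] \emph{Parametrization} \cite[Thm.~4.4]{AO}. There is a
  $2\cH^1(\Sigma)$-Lipschitz map from $[0,1]$ onto $\Sigma$. In particular $\Sigma$
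  is $1$-rectifiable and path-connected.
\item[(F2)] \emph{Area formula} \cite[3.2.5]{Federer}. If $c\colon[0,1]\to\RR^d$ is
  Lipschitz, then $\cH^1$-a.e.\ point of its image is of the form $c(t)$, where
  $t\in(0,1)$ and $c'(t)$ exists and is nonzero.
\item[(F3)] \emph{Densities} \cite[Thm.~2.56]{AFP}. If a finite measure $\mu$ satisfies
  \[
    \limsup_{r\to0}\frac{\mu(\oB_r(y))}{2r}\ge1
    \qquad\text{for $\cH^1$-a.e.\ $y\in\Sigma$,}
  \]
  then $\mu\ge\cH^1\mres\Sigma$.
\item[(F4)] \emph{Coarea inequality} \cite[2.10.25]{Federer}. For $z\in\RR^d$ and $r>0$,
  \[
    \int_0^r\#(\Sigma\cap\partial B_s(z))\dd s\le\cH^1(\Sigma\cap B_r(z)).
  \]
\end{itemize}

\section{The relaxed problem}\label{sec:relaxed}

\subsection{The length functional}
We shall always check the admissibility of a measure through the following criterion.

\begin{lemma}\label{lem:length}
Let $\nu$ be a probability measure and $0\le\alpha<\infty$. Then $\cL(\nu)\le\alpha$
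if and only if $\nu$ is concentrated on a continuum $\Sigma$ such that
$\alpha\nu\ge\cH^1\mres\Sigma$. In that case $\Sigma=\supp\nu$ and
$\diam\Sigma\le\cH^1(\Sigma)\le\alpha$.
\end{lemma}

\begin{proof}
If $\cL(\nu)\le\alpha$, then $\Sigma:=\supp\nu$ is closed and connected, and
$\alpha\nu\ge\cH^1\mres\Sigma$. Thus $\diam\Sigma\le\cH^1(\Sigma)\le\alpha$, and
$\Sigma$ is compact. Conversely, let $\Sigma$ be as in the statement. Either it is a
point, or by~\eqref{eq:lower} every ball centered on it has positive $\nu$-measure. In
both cases $\supp\nu=\Sigma$, so $\cL(\nu)\le\alpha$.
\end{proof}

It follows that $\cL$ vanishes exactly on Dirac masses, that $\supp\nu\in\cA$ when
$0<\cL(\nu)<\infty$, and that $\cL(\nu_\Sigma)=\cH^1(\Sigma)$ for $\Sigma\in\cA$. Since
$W_p(\nu,\delta_z)\le\diam\supp\nu$ for $z\in\supp\nu$, we also have
\begin{equation}\label{eq:dirac}
  W_p(\rho_0,\delta_z)\le W_p(\rho_0,\nu)+\cL(\nu)\qquad\text{for all }z\in\supp\nu.
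\end{equation}

\subsection{Existence of relaxed solutions}

\begin{proposition}\label{prop:existence}
For every $\Lambda>0$, the infimum in~\eqref{Pbar} is attained.
\end{proposition}

\begin{proof}
Dirac masses have finite energy. Take a minimizing sequence $(\nu_n)$ of finite energy,
and set $\alpha_n:=\cL(\nu_n)$ and $\Sigma_n:=\supp\nu_n$. The $\alpha_n$ are bounded,
and by~\eqref{eq:dirac} the $\Sigma_n$ lie in a fixed ball. By~(F1),
$\Sigma_n=c_n([0,1])$ for equi-Lipschitz maps $c_n$. Along a subsequence,
$\alpha_n\to\alpha$, $c_n\to c$ uniformly, and $\nu_n\to\nu$ weakly and in $W_p$. The
measure $\nu$ is concentrated on the Lipschitz curve $\Sigma:=c([0,1])$. It is a
minimizer as soon as $\cL(\nu)\le\alpha$, so by Lemma~\ref{lem:length} it suffices to
show that $\alpha\nu\ge\cH^1\mres\Sigma$.

Let $y=c(t)$, with $t\in(0,1)$ and $c'(t)\ne0$. For small $h>0$ put
\[
  r_h:=h^2+\max_{|u-t|\le h}|c(u)-y|=h|c'(t)|+o(h).
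\]
For large $n$ the connected set $c_n([t-h,t+h])$ lies in $\Sigma_n\cap\oB_{r_h}(y)$,
so $\alpha_n\nu_n(\oB_{r_h}(y))\ge|c_n(t+h)-c_n(t-h)|$. As the ball is closed, letting
$n\to\infty$ gives
\[
  \alpha\nu(\oB_{r_h}(y))\ge|c(t+h)-c(t-h)|=2r_h+o(r_h).
\]
We conclude by (F2) and~(F3).
\end{proof}

\subsection{The critical parameter}
Let $w:=\min_{z\in\RR^d}W_p(\rho_0,\delta_z)$, so that $w^p$ is the least energy of a
Dirac mass, and define
\[
  \Lambda_\star:=\sup\left\{\frac{\big(w^p-W_p^p(\rho_0,\nu)\big)_+}{\cL(\nu)}:\
  0<\cL(\nu)<\infty\right\}.
\]

\begin{proposition}\label{prop:threshold}
The number $\Lambda_\star$ is finite, and it is positive unless $\rho_0$ is a Dirac
mass. For $\Lambda>\Lambda_\star$ every solution of~\eqref{Pbar} is a Dirac mass. For
$\Lambda<\Lambda_\star$ every solution has its support in $\cA$.
\end{proposition}

\begin{proof}
If $\Lambda>\Lambda_\star$, every measure other than a Dirac mass has energy greater
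than $w^p$. If $\Lambda<\Lambda_\star$, some measure has energy less than $w^p$, so
every solution satisfies $0<\cL(\nu)<\infty$. By~\eqref{eq:dirac},
\[
  \big(w^p-W_p^p(\rho_0,\nu)\big)_+\le pw^{p-1}\big(w-W_p(\rho_0,\nu)\big)_+
  \le pw^{p-1}\cL(\nu),
\]
whence $\Lambda_\star\le pw^{p-1}$.

Finally, let $z$ attain $w$ and suppose that there is $x_0\in\supp\rho_0\setminus\{z\}$.
Let $J$ be the segment $[z,(z+x_0)/2]$ and $B:=B_{|x_0-z|/2}(x_0)$. Each point of $B$
is strictly closer to every point of $J\setminus\{z\}$ than to $z$. Spreading
$\rho_0\mres B$ uniformly on $J$ and sending the remaining mass to $z$ therefore costs
less than $w^p$. The resulting measure satisfies $0<\cL(\nu)<\infty$, so
$\Lambda_\star>0$.
\end{proof}

\section{On the mass that can be rerouted}\label{sec:star}

From now on $\nu$ is a solution of~\eqref{Pbar} which is not a Dirac mass. We set
$\Sigma:=\supp\nu$ and $\alpha:=\cL(\nu)$, and we fix an optimal plan $\gamma$ from
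$\rho_0$ to $\nu$. Minimality enters only through the following consequence: if
$(\pi_0)_\sharp\gamma'=\rho_0$ and $\cL((\pi_1)_\sharp\gamma')\le\alpha$, then
\begin{equation}\label{eq:compare}
  \int|x-y|^p\dd\gamma\le\int|x-y|^p\dd\gamma'.
\end{equation}

In the next lemma, $\sigma$ is the part of the plan to be rerouted, $K$ is the part of
the network to be kept, and $F$ is the set of points at which $K$ will be reattached.

\begin{lemma}\label{lem:star}
There are positive constants $a=a(d)$ and $b=b(p)$ with the following property. Let
$z\in\RR^d$, $s>0$ and $0\le\sigma\le\gamma$. Let $K$ be a compact set and $F$ a finite
subset of $K\cap\oB_s(z)$, both possibly empty. Assume that
\begin{itemize}
\item[(i)] $|x-z|\le|x-y|+s$ for $\sigma$-a.e.\ $(x,y)$;
\item[(ii)] $(\pi_1)_\sharp(\gamma-\sigma)$ is concentrated on $K$ and is at least
  $\alpha^{-1}\cH^1\mres K$;
\item[(iii)] every point of $K$ is joined to a point of $F$ by a path in $K$.
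\end{itemize}
Then
\begin{equation}\label{eq:star}
  \alpha|\sigma|\le\Big(a+\frac{\#F}{8}\Big)s
  +b\,\alpha\,\sigma\big(B_{bs}(z)\times\RR^d\big).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $z=0$. Fix a finite set $Z\subset\oB_3$ such that every point of
$\oB_3$ is within distance $1/80$ of $Z$, and put $a:=30\,\#Z$. Let $T(x)$ be the point
of $sZ$ nearest to $x$, ties being broken by a fixed ordering of $Z$. Consider the star
with tips $sZ$, together with short links to $F$:
\[
  G:=\bigcup_{e\in Z}[0,se]\ \cup\ \bigcup_{q\in F}[q,T(q)]\ \subset\ \oB_{3s}.
\]
Then $G\in\cA$ and $10\,\cH^1(G)\le(a+\#F/8)s$. By~(iii), $K\cup G$ is a continuum.

If $\alpha|\sigma|\le10\,\cH^1(G)$, then~\eqref{eq:star} holds. Otherwise, we spread one
tenth of $\mu:=(\pi_0)_\sharp\sigma$ uniformly on $G$ and send the rest to the nearest
tip:
\[
  \gamma':=\gamma-\sigma+\tfrac1{10}\,\mu\otimes\nu_G+\tfrac9{10}\,(\id,T)_\sharp\mu.
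\]
The first marginal of $\gamma'$ is $\rho_0$. By~(ii), its second marginal $\nu'$ is
concentrated on $K\cup G$, and
\[
  \alpha\nu'\ge\cH^1\mres K+\tfrac1{10}\,\alpha|\sigma|\,\nu_G\ge\cH^1\mres(K\cup G).
\]
Thus $\cL(\nu')\le\alpha$ by Lemma~\ref{lem:length}, and~\eqref{eq:compare} gives
\begin{equation}\label{eq:cost}
  0\le\int\Big[\tfrac1{10}(|x|+3s)^p+\tfrac9{10}|x-T(x)|^p-|x-y|^p\Big]\dd\sigma(x,y).
\end{equation}

Suppose that $|x|=ts$ with $t\ge3$. Some tip is within $s/80$ of the point $3sx/|x|$,
so $|x-T(x)|\le(t-2)s$, while $|x-y|\ge(t-1)s$ by~(i). The integrand is then at most
$s^p\varphi(t)$, where
\[
  \varphi(t):=\tfrac1{10}(t+3)^p+\tfrac9{10}(t-2)^p-(t-1)^p .
\]
As $t\to\infty$ we have $\varphi(t)/t^{p-1}\to p\,(\frac3{10}-\frac{18}{10}+1)=-p/2$.
Hence there is $R=R(p)\ge3$ such that $\varphi(t)\le-1/4$ for all $t\ge R$. Where
$|x|<Rs$, the integrand is at most $(R+3)^ps^p$. So~\eqref{eq:cost} implies
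\[
  \tfrac14\big(|\sigma|-\mu(B_{Rs})\big)\le(R+3)^p\mu(B_{Rs}),
\]
and~\eqref{eq:star} follows with $b:=1+4(R+3)^p\ge R$.
\end{proof}

\section{Existence of solutions to \texorpdfstring{\eqref{P}}{the original problem}}
\label{sec:excess}

\subsection{A covering lemma}
If $\Sigma$ is replaced by $n$ evenly spaced points, distances to it increase by at
most $O(1/n)$, and these $n$ errors have a bounded sum. For points away from $\Sigma$
the sum in fact tends to zero, because a chord is hardly closer to a distant point
than its nearer endpoint is.

\begin{lemma}\label{lem:cover}
Let $\Sigma\in\cA$ and $\delta,\varepsilon>0$. There are finitely many points
$z_i\in\Sigma$ and numbers $s_i>0$, with $\sum_is_i<\varepsilon$, such that every $x$
with $\dist(x,\Sigma)\ge\delta$ satisfies
\[
  |x-z_i|\le\dist(x,\Sigma)+s_i\qquad\text{for some $i$.}
\]
\end{lemma}

\begin{proof}
Let $c\colon[0,1]\to\Sigma$ be onto and $L$-Lipschitz, as in~(F1). Divide $[0,1]$ into
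$n$ equal intervals $I_j$, and let $c_n$ be affine on each $I_j$ and agree with $c$ at
its endpoints. Then
\[
  |c-c_n|\le\eta_j:=\int_{I_j}|c'-c_n'|\dd t\qquad\text{on $I_j$.}
\]
The function $c_n'$ is obtained by averaging $c'$ over each $I_j$. These averaging
operators are contractions of $L^1$ and converge to the identity on continuous
functions, so $\sum_j\eta_j=\|c'-c_n'\|_{L^1}\to0$ as $n\to\infty$. List both endpoints
of each chord $c_n(I_j)$, and attach to them the number $s_j:=\eta_j+L^2/(n^2\delta)$.
The sum over the list is $2\sum_j\eta_j+2L^2/(n\delta)$, which is less than
$\varepsilon$ for large $n$.

Now let $D:=\dist(x,\Sigma)\ge\delta$, say $D=|x-c(t)|$ with $t\in I_j$. Write
$c_n(t)=(1-\lambda)u+\lambda v$, where $u,v\in\Sigma$ are the endpoints of $c_n(I_j)$
and $\lambda\in[0,1]$. Then
\begin{align*}
  (1-\lambda)|x-u|^2+\lambda|x-v|^2
  &=|x-c_n(t)|^2+\lambda(1-\lambda)|u-v|^2\\
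  &\le(D+\eta_j)^2+L^2/n^2\le(D+s_j)^2,
\end{align*}
where the last step uses $D\ge\delta$. So one of $u,v$ is within $D+s_j$ of $x$.
\end{proof}

\subsection{The excess mass does not move}
Since $\alpha^{-1}\cH^1\mres\Sigma\le\nu$, there is a Borel function $g$ with values in
$[0,1]$ such that $g\nu=\alpha^{-1}\cH^1\mres\Sigma$. Define
\[
  \gexc:=(1-g(y))\,\gamma,\qquad\rexc:=(\pi_0)_\sharp\gexc\le\rho_0 .
\]
The second marginal of $\gamma-\gexc$ is $\alpha^{-1}\cH^1\mres\Sigma$. The following
description of the solutions is that of~\cite[Thm.~6.4]{CDM}; it requires no further
assumption on $\rho_0$.

\begin{theorem}\label{thm:excess}
We have $\nu=\alpha^{-1}\cH^1\mres\Sigma+\rexc$ and $\rexc\le\rho_0\mres\Sigma$.
\end{theorem}

\begin{proof}
Fix $\delta>0$ and $0<\varepsilon<\delta/b$, take $z_i,s_i$ from Lemma~\ref{lem:cover},
and set
\[
  A_i:=\{x:\ \dist(x,\Sigma)\ge\delta\ \text{ and }\ |x-z_i|\le\dist(x,\Sigma)+s_i\}.
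\]
We apply Lemma~\ref{lem:star} with $z=z_i$, $s=s_i$,
$\sigma=\gexc\mres(A_i\times\RR^d)$, $K=\Sigma$ and $F=\{z_i\}$. Condition~(i) holds
because $\dist(x,\Sigma)\le|x-y|$ for $\gamma$-a.e.\ $(x,y)$, condition~(ii) because
$\sigma\le\gexc$, and condition~(iii) by~(F1). As $z_i\in\Sigma$ and $bs_i<\delta$, the
ball $B_{bs_i}(z_i)$ does not meet $A_i$, and the last term of~\eqref{eq:star}
vanishes. Hence $\alpha\rexc(A_i)\le(a+1)s_i$. Summing over $i$, we obtain
\[
  \alpha\,\rexc\big(\{x:\dist(x,\Sigma)\ge\delta\}\big)\le(a+1)\varepsilon .
\]
Letting $\varepsilon\to0$ and then $\delta\to0$ shows that $\rexc$ is concentrated
on~$\Sigma$.

We may therefore leave this mass where it is. The plan
$\gamma':=\gamma-\gexc+(\id,\id)_\sharp\rexc$ has first marginal $\rho_0$ and second
marginal $\nu':=\alpha^{-1}\cH^1\mres\Sigma+\rexc$, and $\cL(\nu')\le\alpha$ by
Lemma~\ref{lem:length}. Now~\eqref{eq:compare} reads $\int|x-y|^p\dd\gexc\le0$. Thus
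$x=y$ for $\gexc$-a.e.\ $(x,y)$, so that $\gamma'=\gamma$ and $\nu'=\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, items (1) and (2)]
Theorem~\ref{thm:excess} gives
\[
  \alpha^{-1}\cH^1\mres\Sigma\le\nu\le\alpha^{-1}\cH^1\mres\Sigma+\rho_0\mres\Sigma,
\]
which proves~(1). Under the assumption of~(2), $\rho_0(\Sigma)=0$ by~(F1). Then
$\nu=\alpha^{-1}\cH^1\mres\Sigma$, and $\nu=\nu_\Sigma$ since $|\nu|=1$. As
$\cL(\nu_S)=\cH^1(S)$ for all $S\in\cA$, problem~\eqref{P} is the restriction
of~\eqref{Pbar} to the measures $\nu_S$. Hence $\Sigma$ solves it.
\end{proof}

\section{Ahlfors regularity}\label{sec:ahlfors}

We now apply Lemma~\ref{lem:star} to all the mass received by a ball. The only property
of $\rho_0$ that we need is a linear bound on the measure of small balls.

\begin{theorem}\label{thm:ahlfors}
Let $M,t_0>0$, and assume that $\rho_0(B_t(z))\le Mt$ for all $z\in\Sigma$ and
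$0<t\le t_0$. Set
\[
  C:=4(a+b^2\alpha M)+1,\qquad
  r_0:=\min\Big\{\frac{t_0^2}{4b^2\alpha},\frac{\alpha}{2C}\Big\}.
\]
Then for all $z\in\Sigma$ and $0<r\le r_0$,
\[
  r\le\cH^1(\Sigma\cap B_r(z))\le\alpha\nu(B_r(z))\le Cr .
\]
\end{theorem}

\begin{proof}
Fix $z\in\Sigma$ and let $f(r):=\alpha\nu(B_r(z))$, so that
$\cH^1(\Sigma\cap B_r(z))\le f(r)\le\alpha$. Put $r_1:=t_0/(2b)$ and
$A:=2(a+b^2\alpha M)$.

Let $0<r\le r_1$. By~(F4) there is $s\in(r,2r)$ such that $F:=\Sigma\cap\partial B_s(z)$
has at most $f(2r)/r$ points. We apply Lemma~\ref{lem:star} with
$\sigma=\gamma\mres(\RR^d\times B_s(z))$ and $K=\Sigma\setminus B_s(z)$. Condition~(i)
is the triangle inequality, and~(ii) holds because
$(\pi_1)_\sharp(\gamma-\sigma)=\nu\mres K$. For~(iii), follow a path in $\Sigma$ from a
point of $K$ to $z$, and stop when it first meets $\oB_s(z)$. Since
$(\pi_0)_\sharp\sigma\le\rho_0$ and $bs\le t_0$, inequality~\eqref{eq:star} gives
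\[
  f(r)\le f(s)\le\Big(a+\frac{f(2r)}{8r}+b^2\alpha M\Big)s\le Ar+\tfrac14f(2r).
\]
Given any $r>0$, let $k\ge0$ be the least integer with $2^kr>r_1$. Iterating $k$ times,
\[
  f(r)\le Ar\sum_{j=0}^{k-1}2^{-j}+4^{-k}f(2^kr)\le2Ar+\frac{\alpha r^2}{r_1^2}.
\]
For $r\le r_0$ we have $\alpha r\le r_1^2$, so $f(r)\le(2A+1)r=Cr$. Moreover
$\nu(B_r(z))\le Cr_0/\alpha\le1/2$. Thus $\Sigma\not\subset B_r(z)$, and the lower bound
is~\eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, item (3)]
Let $d\ge2$. By H\"older's inequality,
\[
  \rho_0(B_t(z))\le|B_1|^{1/d}\,t\,\|\rho_0\|_{L^{d/(d-1)}(B_t(z))},
\]
where $|B_1|$ is the volume of the unit ball. The last norm tends to $0$ with $t$,
uniformly in $z$, by the absolute continuity of the integral. So the assumption of
Theorem~\ref{thm:ahlfors} holds with $M=1/(b^2\alpha)$ and some
$t_0=t_0(d,p,\rho_0,\alpha)$. The resulting constant is $C=4a+5$, which depends only
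on~$d$.

If $d=1$, the hypothesis reads $\rho_0\in L^\infty$. The upper bound is then trivial
with $C=2$, and the lower bound follows from Theorem~\ref{thm:ahlfors} with
$M=2\|\rho_0\|_\infty$ and $t_0=1$.
\end{proof}

Together with Propositions~\ref{prop:existence} and~\ref{prop:threshold}, this completes
the proof of Theorem~\ref{thm:main}.

\section{Conclusion}\label{sec:conclusion}

The three properties in Theorem~\ref{thm:main} all come from
inequality~\eqref{eq:star}. The argument also shows that the Ahlfors constant does not
depend on $p$, and that regularity persists, with a larger constant, for every $\rho_0$
such that $\rho_0(B_t(z))\le Mt$. We have not needed, and have not reproved, the
identification of $\cL$ as a lower semicontinuous envelope in~\cite[Sec.~3]{CDM}.

Two questions seem natural.
\begin{itemize}
\item Can Lemma~\ref{lem:star}, applied to the mass received by a small piece of a
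  loop, also replace the blow-up argument in~\cite{Machado}?
\item Does Ahlfors regularity hold under a weaker growth condition on $\rho_0$ than
  the one in Theorem~\ref{thm:ahlfors}?
\end{itemize}

\end{document}
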